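\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem*{mthem}{Main Theorem}
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ma}{\mathrm{Marg}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spt}{\mathrm{Spt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\pi_{\mathrm{exc}}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}

\title{On Juillet's characterizations of the excursion coupling:
a short proof through the mass carried over an interval}
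\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juillet proved that the optimal transport plans on the real line for the cost
$|y-x|^p$ converge, as $p\to1^-$, to an explicit plan, the excursion coupling.
He also characterized this plan by a secondary transport problem and by the
geometry of its routes. We give a short and self-contained proof of the whole
theorem, for arbitrary marginals with finite first moment. It rests on one
quantity, the mass that a plan carries over an interval. Computing it gives the
uniqueness in the geometric characterization, the validity of the construction
and the solution of the secondary problem. No local times are used and atoms
need no separate treatment.
\end{abstract}

We begin with the notation needed to state the theorem of Juillet \cite{Jui}
that is the subject of this paper.

\begin{defi}
Let $\mu$ and $\nu$ belong to $\p_1(\R)$, the set of Borel probability measures
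on $\R$ with finite first moment. A \emph{transport plan} is an element of
$\ma(\mu,\nu)$, the set of probability measures on $\R^2$ with marginals $\mu$
and $\nu$. For $p\in\oc{0,1}$ its cost is the finite number
\[T_p(\gamma)=\iint|y-x|^p\,\dd\gamma(x,y),\]
and $\ma_p^*(\mu,\nu)$ is the set of plans of least cost. We write $\Delta$ for
the diagonal of $\R^2$ and $\pi_\Delta=(\id\times\id)_\#(\mu\wedge\nu)$, where
$\mu\wedge\nu$ is the largest measure below $\mu$ and $\nu$.
\end{defi}

By Prokhorov's theorem $\ma(\mu,\nu)$ is weakly compact. The function $T_p$ is
lower semicontinuous, being the supremum of the costs obtained by truncating
$|y-x|^p$. Hence $\ma_p^*(\mu,\nu)$ is not empty. Here is some background.

\begin{itemize}
\item For $p=1$ there are in general many solutions; see \cite{DiML} for a
description.
\item For $p<1$, Gangbo and McCann \cite{GMcC} and McCann \cite{McC} showed that
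the common mass $\mu\wedge\nu$ does not move and that the routes, drawn as arches
over the line, do not cross. The solutions depend on $p$ and need not be unique.
\item For $p\to1^-$ uniqueness is restored by the following theorem. Kanoria
\cite{Kan} has recently extended the convergence to Euclidean spaces under
additional assumptions, with this theorem as an ingredient.
\end{itemize}

\begin{mthem}[Juillet]
Let $\mu,\nu\in\p_1(\R)$ and $q\in\oo{0,1}$. For $\pi\in\ma(\mu,\nu)$ the four
properties below are equivalent.
\begin{enumerate}
\item ($L^{1^-}$ limit problem) There are exponents $p_n\in\oo{0,1}$ and plans
$\pi_n\in\ma^*_{p_n}(\mu,\nu)$ with $p_n\to1$ and $\pi_n\to\pi$ weakly.
\item ($L^{1,q}$ secondary problem) $\pi$ belongs to $\ma_1^*(\mu,\nu)$ and
minimizes $T_q$ on this set.
\item (Monotonicity) $\pi$ is concentrated on a set that is monotone in the sense
of Definition \ref{def:arches}.
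\item (Excursion coupling) $\pi$ is the plan $\exc$ of Section \ref{sec:def}.
\end{enumerate}
\end{mthem}

\begin{cor}\label{cor}
If $p_n\to1^-$, every sequence $\pi_n\in\ma^*_{p_n}(\mu,\nu)$ converges to $\exc$.
For every $q\in\oo{0,1}$, $\exc$ is the only minimizer of $T_q$ on
$\ma_1^*(\mu,\nu)$.
\end{cor}

Our contribution is the proof. Set
\[F(t)=\mu(\oc{-\infty,t})-\nu(\oc{-\infty,t}),\qquad F^\pm=\max(\pm F,0),\]
and consider for $a\leq b$ the quadrants
\[Q^+_{a,b}=\{(x,y):\,x\leq a,\ b<y\},\qquad
  Q^-_{a,b}=\{(x,y):\,y\leq a,\ b<x\}.\]
They consist of the routes that pass over $[a,b]$, to the right and to the left
respectively. We show in a few lines that a monotone plan satisfies
\begin{equation}\label{eq:star}
\pi(Q^\pm_{a,b})=\inf_{[a,b]}F^\pm\qquad\text{for all }a\leq b.\tag{$\star$}
\end{equation}
The right-hand side is also the measure of the set of levels at which an
excursion of $F$ spans $[a,b]$, and this identifies $\pi$ with $\exc$. It is
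moreover an upper bound for $\gamma(Q^\pm_{a,b})$ when $\gamma\in\ma_1^*(\mu,\nu)$,
and this solves the secondary problem. When $F\geq0$, formula \eqref{eq:star} is a
known description of the directional transport of Nutz and Wang \cite{NW}; see
Remark \ref{rem:credit}.

Section \ref{sec:def} recalls the excursion coupling. Section \ref{sec:13} proves
$\mathit1\Rightarrow\mathit3$; it is the one step where we keep the argument of
\cite{Jui}. Section \ref{sec:34} proves \eqref{eq:star}, and deduces from it both
$\mathit3\Rightarrow\mathit4$ and the fact that $\exc$ is well defined. Section
\ref{sec:end} proves $\mathit2\Leftrightarrow\mathit4$ and concludes. Section
\ref{sec:rem} compares the proof with earlier work.

\begin{defi}[Monotone sets of arches]\label{def:arches}
A point $(x,y)\in\R^2$ is called a \emph{route}, or an \emph{arch}. Its \emph{span}
is the closed interval with ends $x$ and $y$. A set $S\subset\R^2$ is
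\emph{monotone} if any two routes $(x,y),(x',y')\in S$, with spans $I$ and $I'$,
obey three rules.
\begin{itemize}
\item They \emph{do not cross}: $I\cap I'$ has at most one point, or one of the
spans contains the other.
\item They \emph{do not connect}: if $x\neq y$ and $x'\neq y'$, then $y\neq x'$.
\item They have \emph{the same orientation when nested}: if $I'$ lies in the
interior of $I$, then $(y-x)(y'-x')\geq0$.
\end{itemize}
A plan concentrated on a monotone set is also called monotone.
\end{defi}

\section{The excursion coupling}\label{sec:def}

The function $F$ is right-continuous, has left limits and tends to $0$ at
$\pm\infty$. Let $F^*(t)$ be the closed interval with ends $F(t^-)$ and $F(t)$.
Each level $h\in\R$ splits the line into three sets,
\begin{gather*}
U_h=\{t:\,\min F^*(t)>h\},\qquad V_h=\{t:\,\max F^*(t)<h\},\\
Z_h=\{t:\,h\in F^*(t)\},
\end{gather*}
of which $U_h$ and $V_h$ are open. The points of $Z_h$ are the generalized
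solutions of $F=h$. Such a point $z$ is \emph{increasing} if
$\oo{z-\eps,z}\subset V_h$ and $\oo{z,z+\eps}\subset U_h$ for some $\eps>0$, and
\emph{decreasing} if this holds with $U_h$ and $V_h$ exchanged. We call a level
$h\neq0$ \emph{regular} if $Z_h$ consists of a finite even number of points
$z^h_1<\dots<z^h_{2n(h)}$, possibly none, at which the two types alternate, the
first point being increasing if $h>0$ and decreasing if $h<0$.

\begin{them}[The construction is valid]\label{thm:def}
Almost every level is regular, and
\begin{equation}\label{eq:exc}
\exc=\pi_\Delta
+\int_0^{\infty}\sum_{k=1}^{n(h)}\delta_{(z^h_{2k-1},z^h_{2k})}\,\dd h
+\int_{-\infty}^0\sum_{k=1}^{n(h)}\delta_{(z^h_{2k},z^h_{2k-1})}\,\dd h
\end{equation}
defines an element of $\ma(\mu,\nu)$, the \emph{excursion coupling}.
\end{them}

This is \cite[Theorem 1.1]{Jui}. We do not assume it: it is proved in
\S\ref{ss:ident}.

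\begin{rem}
In \cite{Jui}, formula \eqref{eq:exc} is phrased as a random experiment. If
$\mu\perp\nu$, then $\pi_\Delta=0$ and $n$ is a probability density. One draws a
level $H$ with this density, and then one of its $n(H)$ routes uniformly. In
general let $m=1-(\mu\wedge\nu)(\R)$. If $m>0$, the singular probability measures
$(\mu-\mu\wedge\nu)/m$ and $(\nu-\mu\wedge\nu)/m$ have the function $F/m$ in place
of $F$. Rescaling $h$ shows that the two integrals in \eqref{eq:exc} add up to $m$
times their excursion coupling, as in the definition of \cite{Jui}.
\end{rem}

\section{Solutions of the $L^{1^-}$ limit problem are monotone}\label{sec:13}

We first translate Definition \ref{def:arches} into inequalities.

\begin{lem}\label{lem:patterns}
A set $S$ is monotone if and only if no two routes $(x,y),(x',y')\in S$ form one
of the following patterns:
\begin{itemize}
\item[\textup{(A)}] $x\neq y=x'\neq y'$;
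\item[\textup{(B)}] $x<x'<y<y'$ or $x>x'>y>y'$;
\item[\textup{(C)}] $\max(x,y')<\min(y,x')$.
\end{itemize}
\end{lem}
\begin{proof}
Pattern (A) is a connection. The other two rules can only fail for routes whose
spans share more than one point. If two such routes have the same orientation,
they break a rule exactly when they cross, that is, when they form (B) in some
order. Having opposite orientations means that they form (C) in some order. In
that case they always break a rule: either they cross, or they are nested with a
common end and so connect, or one span lies in the interior of the other.
\end{proof}

\begin{lem}[The common mass does not move]\label{lem:diag}
If $\gamma\in\ma(\mu,\nu)$ is concentrated on a set $S$ without pattern
\textup{(A)}, then $\gamma|_\Delta=\pi_\Delta$.
\end{lem}
\begin{proof}
By inner regularity we may take $S$ to be $\sigma$-compact. Write
$\gamma|_\Delta=(\id\times\id)_\#\eta$. The two projections of $S\setminus\Delta$
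are disjoint Borel sets, and they carry $\mu-\eta$ and $\nu-\eta$. Hence
$\mu\wedge\nu=\eta+(\mu-\eta)\wedge(\nu-\eta)=\eta$.
\end{proof}

\begin{pro}\label{pro:13}
There exists a plan with property 1, and every such plan is monotone.
\end{pro}
\begin{proof}
Existence follows from the compactness of $\ma(\mu,\nu)$, since the sets
$\ma^*_p(\mu,\nu)$ are not empty.

\emph{Swapping for $p<1$.} Let $\gamma\in\ma^*_p(\mu,\nu)$. Any two routes of its
support $\spt(\gamma)$ satisfy
\begin{equation}\label{eq:swap}
D_p:=|y-x|^p+|y'-x'|^p-|y'-x|^p-|y-x'|^p\leq0.
\end{equation}
Otherwise $D_p>0$ on a product $W\times W'$ of neighborhoods of the two routes.
Let $\alpha$ and $\alpha'$ be $\gamma$ conditioned on $W$ and on $W'$, with
marginals $\alpha_1,\alpha_2$ and $\alpha'_1,\alpha'_2$. For small $\eps>0$,
\[\gamma-\eps(\alpha+\alpha')
 +\eps(\alpha_1\otimes\alpha_2'+\alpha_1'\otimes\alpha_2)\]
is a transport plan of cost
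$T_p(\gamma)-\eps\int D_p\,\dd(\alpha\otimes\alpha')<T_p(\gamma)$, which is absurd.

Strict concavity gives $(u+w)^p+(w+v)^p>(u+w+v)^p+w^p$ for $u,v>0$ and $w\geq0$.
Take $u=|x'-x|$, $w=|y-x'|$ and $v=|y'-y|$. In patterns (A) and (B) we have
$u,v>0$, $|y-x|=u+w$, $|y'-x'|=w+v$ and $|y'-x|\leq u+w+v$, so that $D_p>0$. Thus
$\spt(\gamma)$ contains neither (A) nor (B).

\emph{Passing to the limit.} Let $(\pi_n,p_n)\to(\pi,1)$ be as in property
\textit{1}. By weak convergence each route of $\spt(\pi)$ is a limit of routes of
$\spt(\pi_n)$. So $\spt(\pi)$ does not contain (B), which is an open condition.
Moreover \eqref{eq:swap} gives $D_1\leq0$ in the limit. This excludes (C), where
$D_1=2(\min(y,x')-\max(x,y'))>0$.

Finally $\pi_n\geq\pi_\Delta$ by Lemma \ref{lem:diag}, hence $\pi\geq\pi_\Delta$.
The marginals of $\pi-\pi_\Delta$ are mutually singular, so this measure is
concentrated on $P\times P^c$ for some Borel set $P$. Therefore $\pi$ is
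concentrated on $\spt(\pi)\cap(\Delta\cup(P\times P^c))$, which contains none of
the three patterns.
\end{proof}

\section{A monotone transport plan is the excursion coupling}\label{sec:34}

Exchanging the two coordinates, together with $\mu$ and $\nu$, preserves
monotonicity, turns $F$ into $-F$ and exchanges $Q^+_{a,b}$ with $Q^-_{a,b}$. It
will therefore be enough to argue for the sign $+$ and for positive levels.

The quadrants $Q^+_{a,b}$, $a\leq b$, are stable under intersection and generate
the Borel sets of the half-plane $\{x<y\}$. Countably many of them cover it, for
instance the $Q^+_{t,t}$ with $t$ rational. By the $\pi$--$\lambda$ theorem we
have the following.
\begin{itemize}
\item[(U)] Two measures on $\R^2$ that take the same finite values on all the
quadrants $Q^\pm_{a,b}$ coincide outside $\Delta$.
\end{itemize}

\subsection{The mass carried over an interval}

Every $\gamma\in\ma(\mu,\nu)$ satisfies
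\begin{gather}
\gamma(Q^+_{t,t})-\gamma(Q^-_{t,t})
 =\gamma(x\leq t)-\gamma(y\leq t)=F(t),\label{eq:flux}\\
\gamma(Q^\pm_{a,b})\leq\inf_{t\in[a,b]}\gamma(Q^\pm_{t,t}),\label{eq:bound}
\end{gather}
the second because $Q^\pm_{a,b}\subset Q^\pm_{t,t}$ for $t\in[a,b]$. The central
point of the paper is that monotone plans achieve equality in \eqref{eq:bound}.

\begin{pro}\label{pro:key}
Every monotone plan $\pi\in\ma(\mu,\nu)$ satisfies \eqref{eq:star}.
\end{pro}
\begin{proof}
Let $\pi$ be concentrated on the monotone set $S$. A route of $Q^+_{t,t}$ and a
route of $Q^-_{t,t}$ form pattern (C), so one of these two quadrants misses $S$.
By \eqref{eq:flux} we get $\pi(Q^\pm_{t,t})=F^\pm(t)$ for every $t$, and
\eqref{eq:bound} gives the inequality $\leq$ in \eqref{eq:star}.

For the other inequality, we look at where the routes passing over $a$ land in
$[a,b]$. Set
\[E=\{a\}\cup\{y:\,(x,y)\in S\text{ for some }x,\text{ with }x\leq a<y\leq b\}.\]
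Let $t\in E$. Every route $(x',y')\in S$ with $x'\leq t<y'$ satisfies $x'\leq a$.
This is clear if $t=a$. If $t=y$ for a route $(x,y)$ as in the definition of $E$,
then $x'>a$ would give $x<x'\leq y<y'$, which is pattern (A) or (B). Consequently
\[F^+(t)=\pi(Q^+_{t,t})=\pi(Q^+_{a,b})+\pi(x\leq a,\ t<y\leq b).\]
Let $c=\sup E$. If $c\in E$, the last term vanishes for $t=c$. If not, it is at
most $\nu(\oo{t,c})$, which tends to $0$ as $t$ tends to $c$ in $E$. In both cases
$\inf_{[a,b]}F^+\leq\pi(Q^+_{a,b})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:def} and of
$\mathit3\Rightarrow\mathit4$}\label{ss:ident}

Excursions make sense at every level $h\neq0$, regular or not. For $h>0$ let $N_h$
be the sum of the masses $\delta_{(x,y)}$ over the connected components
$\oo{x,y}$ of $U_h$. For $h<0$ let it be the sum of the masses $\delta_{(x,y)}$
over the components $\oo{y,x}$ of $V_h$. These components are bounded because $F$
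vanishes at infinity.

\begin{lem}\label{lem:kappa}
The formula $\kappa=\int_\R N_h\,\dd h$ defines a measure on
$\R^2\setminus\Delta$, a priori possibly infinite, and
$\kappa(Q^\pm_{a,b})=\inf_{[a,b]}F^\pm$ for all $a\leq b$.
\end{lem}
\begin{proof}
Let $h>0$. Then $N_h(Q^+_{a,b})$ equals $1$ if $\oo{a,b+\eps}\subset U_h$ for some
$\eps>0$, and $0$ otherwise. This is a nonincreasing, hence measurable, function of
$h$. By the $\pi$--$\lambda$ theorem $h\mapsto N_h(B)$ is measurable for every
Borel subset $B$ of a quadrant, and then for every Borel set by countable
additivity. So $\kappa$ is well defined.

Since $F$ is right-continuous, the inclusion above holds for some $\eps$ when
$h<\inf_{[a,b]}F$, and for none when $h>\inf_{[a,b]}F$. Integrating over $h>0$
gives the value of $\kappa(Q^+_{a,b})$.
\end{proof}

Let $\pi$ be any monotone plan. By Proposition \ref{pro:key}, Lemma
\ref{lem:kappa} and (U), it coincides with $\kappa$ outside $\Delta$. With Lemma
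\ref{lem:diag} we obtain
\begin{equation}\label{eq:ident}
\pi=\pi_\Delta+\kappa.
\end{equation}
A monotone plan exists by Proposition \ref{pro:13}. Hence $\pi_\Delta+\kappa$
belongs to $\ma(\mu,\nu)$, and we have not had to compute its marginals. In
particular $\int N_h(\R^2)\,\dd h\leq1$, so $N_h$ is finite for almost every $h$.
It only remains to recognize \eqref{eq:exc} in \eqref{eq:ident}.

\begin{lem}\label{lem:regular}
With countably many exceptions, every level $h\neq0$ such that $N_h$ is finite is
regular, and $N_h$ is the sum of Dirac masses that appears at this level in
\eqref{eq:exc}.
\end{lem}
\begin{proof}
Discard the values $F(t^-)$ and $F(t)$ at the jumps of $F$, and the values of $F$
at its local extrema, strict or not. These form a countable set, because the jumps
are countable and a local extreme value is the maximum or the minimum of $F$ on an
interval with rational ends.

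Let $h>0$ be one of the remaining levels and let $z\in Z_h$. Either $F$ jumps
strictly across $h$ at $z$, or $F(z)=h$ and $z$ is not a local extremum. In both
cases $F-h$ takes both signs in every neighborhood of $z$. By right-continuity
every neighborhood of $z$ then meets both $U_h$ and $V_h$. It follows that $Z_h$
is the boundary of $U_h$, and that no two components of $U_h$ share an end. If
there are finitely many components, they are therefore
$\oo{z^h_1,z^h_2},\dots,\oo{z^h_{2n-1},z^h_{2n}}$, where $z^h_1<\dots<z^h_{2n}$ are
the points of $Z_h$, and the complement of their closures is $V_h$. This is the
claim.
\end{proof}

Thus almost every level is regular and $\exc=\pi_\Delta+\kappa\in\ma(\mu,\nu)$,
which is Theorem \ref{thm:def}. By \eqref{eq:ident}, $\exc$ is the one and only
monotone plan. In particular it satisfies \eqref{eq:star}.

\section{The $L^{1,q}$ secondary problem and the end of the proof}\label{sec:end}

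Write $Q_{a,b}$ for the disjoint union $Q^+_{a,b}\cup Q^-_{a,b}$.

\begin{pro}\label{pro:24}
The plan $\exc$ belongs to $\ma_1^*(\mu,\nu)$. For $q\in\oo{0,1}$, every other
$\gamma\in\ma_1^*(\mu,\nu)$ satisfies $T_q(\gamma)>T_q(\exc)$.
\end{pro}
\begin{proof}
For $s\geq0$, a route $(x,y)$ lies in $Q_{a,a+s}$ for a set of values of $a$ of
length $(|y-x|-s)^+$. So for every plan $\gamma$,
\begin{equation}\label{eq:fubini}
\iint(|y-x|-s)^+\,\dd\gamma(x,y)=\int_\R\gamma(Q_{a,a+s})\,\dd a.
\end{equation}

\emph{The primary problem.} For $s=0$ this reads
$T_1(\gamma)=\int\gamma(Q_{t,t})\,\dd t$. By \eqref{eq:flux} the integrand is at
least $|F(t)|$, and by \eqref{eq:star} there is equality for $\exc$. Hence
$\exc\in\ma_1^*(\mu,\nu)$. From now on let $\gamma\in\ma_1^*(\mu,\nu)$. Then
$\gamma(Q_{t,t})=|F(t)|$ for almost every $t$, and for every $t$ because both sides
are right-continuous. By \eqref{eq:flux} this means
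$\gamma(Q^\pm_{t,t})=F^\pm(t)$. Now \eqref{eq:bound} and \eqref{eq:star} yield
\begin{equation}\label{eq:dom}
\gamma(Q^\pm_{a,b})\leq\exc(Q^\pm_{a,b})\qquad\text{for all }a\leq b.
\end{equation}

\emph{The secondary problem.} For $r\geq0$ we have, by splitting the integral at
$s=r$,
\[r^q=q(1-q)\int_0^\infty\bigl(r-(r-s)^+\bigr)\,s^{q-2}\,\dd s.\]
Put $r=|y-x|$, integrate against $\gamma$ and against $\exc$, and subtract the two
finite results. Since $T_1(\gamma)=T_1(\exc)<\infty$, \eqref{eq:fubini} gives
\begin{equation}\label{eq:gap}
T_q(\gamma)-T_q(\exc)=q(1-q)\iint_{a<b}
\frac{\exc(Q_{a,b})-\gamma(Q_{a,b})}{(b-a)^{2-q}}\,\dd a\,\dd b.
\end{equation}
By \eqref{eq:dom} this is nonnegative. If it is zero, both inequalities
\eqref{eq:dom} are equalities for almost every pair $a<b$. Any pair $a\leq b$ is a
limit of such pairs $(a_n,b_n)$ with $a_n\geq a$ and $b_n\geq b$, and then the
indicator of $Q^\pm_{a_n,b_n}$ converges pointwise to that of $Q^\pm_{a,b}$. So
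equality holds for all $a\leq b$, and (U) shows that $\gamma=\exc$ outside
$\Delta$. Their restrictions to $\Delta$ then have the same first marginal, and
coincide as well.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{pro:13} gives $\mathit1\Rightarrow\mathit3$ and \S\ref{ss:ident}
gives $\mathit3\Rightarrow\mathit4$. Some plan has property \textit{1}, and by
these implications it is $\exc$; hence $\mathit4\Rightarrow\mathit1$. Proposition
\ref{pro:24} is the equivalence $\mathit2\Leftrightarrow\mathit4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every cluster point of $(\pi_n)$ in the compact set $\ma(\mu,\nu)$ has property
\textit{1}, so it equals $\exc$. The second assertion is Proposition \ref{pro:24}.
\end{proof}

\section{Bibliographic remarks and complements}\label{sec:rem}

\begin{rem}[Comparison with the original proof]
To our knowledge, the only earlier proof of the full Main Theorem is the one in
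\cite{Jui}. Section \ref{sec:13} condenses \cite[\S2.1]{Jui}, whose swapping
argument and treatment of the common mass go back to \cite{GMcC,McC}. The other
three parts of that proof are replaced.
\begin{itemize}
\item In \cite{Jui}, Theorem \ref{thm:def} relies on the theorem of Bertoin and Yor
\cite{BY} on local times of functions of finite variation, and on a computation of
the positive and negative variations of $F$. Here the marginals and the finiteness
of the number of excursions are read off from \eqref{eq:ident}.
\item In \cite{Jui}, $\mathit3\Rightarrow\mathit4$ is obtained by reducing to
singular marginals, showing that almost every route is an excursion, and then that
only one plan is concentrated on the excursions. The last two steps distinguish
cases according to the atoms. Here we compare the masses of the quadrants.
\item In \cite{Jui}, the secondary problem needs its own swapping lemma, in which
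mass must be taken from the correct side of a point so as to remain in
$\ma_1^*(\mu,\nu)$. Here it is settled by the identity \eqref{eq:gap}.
\end{itemize}
\end{rem}

\begin{rem}[Ordered marginals and other sources]\label{rem:credit}
The closest work in method is that of Nutz and Wang \cite{NW}, who assume $F\geq0$
and consider the plans concentrated on $\{y\geq x\}$. They construct a distinguished
plan through minimal measures for the stochastic order. They characterize it by the
absence of the pattern $x<x'\leq y<y'$, by optimality for submodular rewards, and
by the minimality of its distribution function \cite[Theorems 2.1 and 2.2]{NW}.
Their formula for this function \cite[Corollary 2.4]{NW} is \eqref{eq:star}, and
they trace it to Rogers \cite{Rog} and to Arnold, Molchanov and Ziegel \cite{AMZ}.
So for ordered marginals \eqref{eq:star} and \eqref{eq:dom} are known. Those
statements involve neither a change of sign of $F$ nor the limit $p\to1^-$. What we
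add is the direct derivation of \eqref{eq:star} from monotonicity in Proposition
\ref{pro:key}, which needs no previously constructed plan and no ordering, and its
use to establish the excursion construction itself.

Comparing costs by integrating an inequality between distribution functions, as in
\eqref{eq:gap}, is the classical method for the Hoeffding--Fr\'echet coupling; see
\cite{CSS}. The value $\min T_1=\int|F|$ is classical too, as is the fact that an
optimal plan for $T_1$ moves mass in only one direction over each point; see for
instance \cite{DiML}.
\end{rem}

\begin{rem}[Marginals without moments]
Theorem \ref{thm:def} and the equivalence $\mathit3\Leftrightarrow\mathit4$ hold for
all probability measures. Indeed, Section \ref{sec:34} uses the moments only through
the existence of a monotone plan. To obtain one in general, push $\mu$ and $\nu$
forward by an increasing homeomorphism from $\R$ onto $\oo{-1,1}$, apply Proposition
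\ref{pro:13}, and pull the plan back. The patterns (A), (B) and (C) depend only on
the order of the points.
\end{rem}

\end{document}
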